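\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\pb}{{}^{p}b}
\newcommand{\ph}{{}^{p}h}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
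\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Positive gradings on blocks with abelian defect groups]
{Positive gradings on blocks of symmetric groups\\ with abelian defect groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gradings are an important source of hidden structure in modular representation theory.
By a theorem of Rouquier, Brou\'e's conjecture predicts a non-trivial $\ZZ$-grading on each block with a non-trivial abelian defect group, and it is natural to ask whether the grading can be chosen to be positive.
We show that the answer is negative.
For every prime $p>10^{13}$, we prove that some block of a symmetric group in characteristic $p$ has a non-trivial abelian defect group and admits no non-trivial $\NN$-grading.
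In particular, the existence of a non-trivial $\NN$-grading is not invariant under derived equivalences of blocks.

The main step concerns Soergel bimodules.
We prove that if the $p$-canonical basis of $\fS_n$ differs from the Kazhdan-Lusztig basis, then $\fS_{2n}$ has a non-perverse indecomposable Soergel bimodule.
Combined with a theorem of Williamson, this gives non-perverse parity sheaves on the flag variety of $\GL_n$ with $n=O((\log p)^2)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many finite dimensional algebras in representation theory carry gradings which cannot be seen from their definitions.
For blocks of finite groups, a general mechanism producing such gradings was found by Rouquier \cite{R1}.
A block with a non-trivial normal abelian defect group has a non-trivial $\NN$-grading coming from the radical filtration of the group algebra of the defect group.
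Rouquier proved that gradings can be transported along derived equivalences.
Therefore Brou\'e's abelian defect group conjecture predicts a non-trivial $\ZZ$-grading on every block with a non-trivial abelian defect group.

The transport gives no control over the signs of the degrees.
This leads to the following positivity problem, which goes back to \cite{R1} and was studied by Bogdanic \cite{B1,B2}.
Here a grading of an algebra $A$ is \emph{trivial} if $A=A_0$.

\begin{que}\label{question}
\begin{enumerate}
\item Does every block with a non-trivial abelian defect group admit a non-trivial $\NN$-grading?
\item Is the existence of a non-trivial $\NN$-grading preserved by derived equivalences of symmetric algebras?
\end{enumerate}
\end{que}

Part (1) has an affirmative answer for cyclic defect groups \cite{B1}.
For dihedral defect groups, a given $\NN$-grading may be transported to a grading with negative degrees \cite{B2}. This does not decide (2), since the target may have other $\NN$-gradings.

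\medskip
In this paper we answer both parts in the negative, using blocks of symmetric groups.
We work over an algebraically closed field $k$ of characteristic $p>2$.
Recall that a block of a symmetric group has a \emph{weight} $w\in\NN$, and that its defect group is elementary abelian of order $p^w$ if $w<p$. Put
\[n_p:=\lceil 18(1+\log p)^2\rceil+10.\]
Our main result reads as follows.

\begin{thm}[Theorem \ref{main}]\label{intro main}
For each integer $w$ with $n_p^3\le w<p$, there is a block $A$ of weight $w$ of a symmetric group over $k$ which has the following properties.
\begin{enumerate}
\item The defect group of $A$ is elementary abelian of order $p^w$.
\item Every $\NN$-grading of an algebra Morita equivalent to $A$ is trivial.
\item $A$ is derived equivalent to the block $k[(C_p\rtimes C_{p-1})\wr\fS_w]$, which has a non-trivial $\NN$-grading with semisimple degree zero part.
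\end{enumerate}
Such an integer $w$ exists whenever $p>10^{13}$.
\end{thm}

The new assertion is (2). The derived equivalence in (3) is Brou\'e's conjecture for symmetric groups, proved by Chuang-Kessar and Chuang-Rouquier \cite{CK,CR}.
Notice that (2) imposes no condition on the degree zero part.
We have not tried to optimize the bound $10^{13}$, and we do not know the smallest prime for which Question \ref{question}(1) fails.

Blocks of symmetric groups have an explicit $\ZZ$-grading, given by their presentation as cyclotomic Khovanov-Lauda-Rouquier (\emph{KLR} for short) algebras \cite{BK1,R2}.
Evseev \cite{E1} showed that the associated graded decomposition numbers can involve negative powers of $q$ in characteristic $2$. Our proof shows that this also happens for abelian defect groups.

\begin{cor}[Corollary \ref{decomposition}]
For $n_p^3\le w<p$, some graded decomposition number of a block of weight $w$ does not belong to $\NN[q]$.
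\end{cor}

The negative degrees come from geometry.
Let $(b_x)_{x\in\fS_n}$ be the Kazhdan-Lusztig basis and $(\pb_x)_{x\in\fS_n}$ the $p$-canonical basis of the Hecke algebra of $\fS_n$.
We call $x$ \emph{perverse} if the corresponding parity sheaf \cite{JMW} on the flag variety is perverse (Definition \ref{define perverse}).
Williamson \cite{W2} proved that the two bases can differ for $p$ exponentially large in $n$, and deduced counterexamples to the conjectures of Lusztig and James.
His intersection forms lie in degree zero, so they do not by themselves produce non-perverse elements.
The first non-perverse element in type $A$ was found by Libedinsky-Williamson \cite{LW}, for $p=2$ and $n=15$. McNamara \cite{Mc} then gave examples for all primes.
In these examples $n$ is larger than $p$, whereas we need $n^3<p$.
The following general result closes this gap.

\begin{thm}[Theorem \ref{doubling}, Corollary \ref{small rank}]\label{intro doubling}
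Let $p$ be an odd prime.
\begin{enumerate}
\item If $\pb_x\neq b_x$ for some $x\in\fS_n$, then $\fS_{2n}$ has a non-perverse element.
\item $\fS_n$ has a non-perverse element for each $n\ge n_p$.
\end{enumerate}
\end{thm}

To prove (1), we place two copies of a Soergel bimodule side by side and join them by two simple reflections.
The idea of combining two copies of a degree zero example is, to our knowledge, already present in the example of \cite{LW}.
Our contribution is a construction which applies to an arbitrary $x$ and needs no information on its Schubert variety.
Part (2) follows from (1), Williamson's theorem, and an elementary estimate given in Appendix \ref{appendix}.

Theorem \ref{intro doubling} is proved in Section \ref{section: Soergel}.
In Section \ref{section: blocks}, we use a non-perverse element of $\fS_n$ to construct, in a block of any weight $w\ge n^3$, an indecomposable projective module with endomorphisms of negative degree.
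In Section \ref{section: gradings}, we show that for $w<p$ the KLR grading is essentially the only grading of the block, and obtain Theorem \ref{intro main}.

\subsection{Conventions}
We fix an odd prime $p$ and an algebraically closed field $k$ of characteristic $p$.
We write $\NN=\{0,1,2,\dots\}$, and $\ZZ_p$, $\QQ_p$ for the $p$-adic integers and numbers.
The word graded means $\ZZ$-graded.
A morphism of graded bimodules is homogeneous, but may have any degree.
Permutations act from the left, $s_i:=(i,i+1)$, and $\ell$ and $\le$ are the length function and the Bruhat order.

\section{Preliminaries}

We fix notation and state the known results on which our proofs depend.

\subsection{Preliminaries on graded algebras}
Let $A$ be a finite dimensional graded $k$-algebra.
By \cite{GG}, an idempotent of $A_0$ is primitive in $A$ if and only if it is primitive in $A_0$.
Moreover, two indecomposable graded modules which are isomorphic as ungraded modules are isomorphic up to a degree shift.

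\begin{dfn}
We call $A$ \emph{indefinite} if there is a primitive idempotent $f\in A_0$ such that $fAf$ is non-zero in some negative degree and in some positive degree.
\end{dfn}

Gradings of a finite dimensional $k$-algebra $A$ correspond to cocharacters of the linear algebraic group $\Aut(A)$.
Let $\Out^0(A)$ be the identity component of the outer automorphism group, and let $\rk A$ be the dimension of a maximal torus of $\Out^0(A)$.

\begin{prop}[\cite{HS,R1}]\label{Out}
If $A$ and $A'$ are derived equivalent finite dimensional $k$-algebras, then $\Out^0(A)\simeq\Out^0(A')$ as algebraic groups. In particular, $\rk A=\rk A'$.
\end{prop}

\subsection{Soergel bimodules}\label{subsection: Soergel}
Let $W=\fS_n$ act on $R:=k[\xi_1,\dots,\xi_n]$, where $\deg\xi_i=2$.
Since $p\neq2$, the permutation representation is reflection faithful, and the theory of \cite{S2} applies.
For $u\in W$, let $R_u$ be the left $R$-module $R$ with the right action $m\cdot r:=m\,u(r)$.
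For a simple reflection $s$, let $B_s:=R\otimes_{R^s}R(1)$.
A \emph{Soergel bimodule} is a direct summand of a finite direct sum of shifts of tensor products of the $B_s$.
We write $BC$ for $B\otimes_RC$.

The Hecke algebra of $W$ over $\ZZ[v^{\pm1}]$ has the standard basis $(h_u)_{u\in W}$, with $h_s^2=(v^{-1}-v)h_s+1$.
The Kazhdan-Lusztig element $b_x$ is the unique bar-invariant element of $h_x+\sum_{y<x}v\ZZ[v]h_y$. For example, $b_s=h_s+v$.

\begin{prop}[{\cite[Sections 5 and 6]{S2}}]\label{Soergel}
Each Soergel bimodule $B$ has a character
\[\ch B=\sum_{u\in W}c_u(B)h_u\quad\text{with}\quad c_u(B)\in\NN[v^{\pm1}].\]
Put $\supp B:=\{u\mid c_u(B)\ne0\}$. Then the following assertions hold.
\begin{enumerate}
\item The map $\ch$ is additive and multiplicative, $\ch B_s=b_s$ and $\ch B(1)=v\ch B$.
\item Soergel bimodules form a Krull-Schmidt category. Up to shift, its indecomposable objects are bimodules $B_x$ indexed by $x\in W$, and
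\[\pb_x:=\ch B_x=\sum_{y\le x}\ph_{y,x}h_y\]
is bar-invariant with $\ph_{x,x}=1$.
\item $B$ is free as a left and as a right $R$-module. After extending scalars on either side to the fraction field of $R$, it becomes a direct sum of copies of the extensions of the $R_u$ with $u\in\supp B$.
\item There are an injection $\iota:R_x\to B_x$ and a surjection $\pi:B_x\to R_x$, both of degree $\ell(x)$, with $\pi\iota\neq0$. Every morphism $R_x\to B$ factors through $\iota$, and every morphism $B\to R_x$ factors through $\pi$.
\end{enumerate}
\end{prop}

The factorization in (4) is a consequence of the Hom formula \cite[Theorem 5.15]{S2}. Indeed, $\operatorname{Coker}\iota$ has a $\Delta$-flag and $\operatorname{Ker}\pi$ has a $\nabla$-flag, so comparing graded ranks shows that $\Hom(\iota,B)$ and $\Hom(B,\pi)$ are surjective.

The elements $\pb_x$ form the \emph{$p$-canonical basis} \cite{JW}. They do not change under the inclusion $\fS_n\subset\fS_{n+1}$.
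Let $\cE_x$ be the indecomposable parity sheaf with coefficients in $\FF_p$ attached to $x$ on the complex flag variety of $\GL_n$. By \cite{S1,EW,RW}, its stalks are given by
\begin{equation}\label{stalk}
\ph_{y,x}=\sum_{i\in\ZZ}\dim H^{-\ell(y)-i}(\cE_x)_y\,v^i.
\end{equation}
Since $\cE_x$ is self-dual, it is a perverse sheaf precisely under the following condition.

\begin{dfn}\label{define perverse}
We call $x\in W$ \emph{perverse} if $\ph_{y,x}\in\NN[v]$ for all $y\in W$.
\end{dfn}

We use Williamson's theorem in the following form.

\begin{thm}[\cite{W2}]\label{Williamson}
Assume that $p$ divides a non-zero entry of a product of $l$ matrices, each of which is
\[U:=\begin{bmatrix}1&1\\0&1\end{bmatrix}\quad\text{or}\quad L:=\begin{bmatrix}1&0\\1&1\end{bmatrix}.\]
Then $\pb_x\ne b_x$ for some $x\in\fS_{3l+5}$.
\end{thm}

\subsection{KLR algebras}\label{subsection: KLR}
Let $I:=\ZZ/p\ZZ$, and let $\alpha_i$ $(i\in I)$ be the simple roots of $\widehat{\mathfrak{sl}}_p$, with $(\alpha_i,\alpha_i)=2$.
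Let $V(\Lambda_0)$ be the basic representation of $U_q(\widehat{\mathfrak{sl}}_p)$ over $\QQ(q)$, with highest weight vector $v_0$.

For $\gamma\in\sum_i\NN\alpha_i$ of height $r$, let $I^\gamma$ be the set of $\bi=(i_1,\dots,i_r)$ with $\sum_j\alpha_{i_j}=\gamma$.
For a commutative ring $\KK$, let $\cR_\gamma(\KK)$ be the KLR algebra of the cyclic quiver with vertex set $I$ \cite{KL,R2}.
It is a graded algebra with generators $e(\bi)$ $(\bi\in I^\gamma)$, $y_1,\dots,y_r$ and $\psi_1,\dots,\psi_{r-1}$.
Its \emph{cyclotomic quotient} is
\[H_\gamma(\KK):=\cR_\gamma(\KK)/\langle y_1^{\delta_{i_1,0}}e(\bi)\mid\bi\in I^\gamma\rangle.\]
Both algebras commute with base change.
Concatenation gives a non-unital homomorphism $\cR_\alpha\otimes\cR_\beta\to\cR_{\alpha+\beta}$, and we denote the image of the identity by $1_{\alpha,\beta}$.

\begin{prop}\label{KLR}
The following assertions hold.
\begin{enumerate}
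\item \textup{\cite{KL,R2}} Let $\alpha$ and $\beta$ have heights $a$ and $b$. As a bimodule over $\cR_\alpha\otimes\cR_\beta$, the algebra $1_{\alpha,\beta}\cR_{\alpha+\beta}1_{\alpha,\beta}$ is generated by the elements $\psi_ue(\bi)$, where $u$ is minimal in its $(\fS_a\times\fS_b)$-double coset and $\bi,u\bi\in I^\alpha\times I^\beta$.
\item \textup{\cite{KK}} $H_\gamma(\ZZ_p)$ is a free $\ZZ_p$-module of finite rank.
\item \textup{\cite{KL,KK}} Let $\KK$ be a field. The Grothendieck groups of finitely generated graded projective modules over the $\cR_\gamma(\KK)$ and over the $H_\gamma(\KK)$, summed over $\gamma$ and tensored with $\QQ(q)$, are $U_q^-(\widehat{\mathfrak{sl}}_p)$ and $V(\Lambda_0)$ respectively. Here $\gamma$ corresponds to the weights $-\gamma$ and $\Lambda_0-\gamma$, and homogeneous idempotents $e,e'$ satisfy
\[[\cR(e\otimes e')]=[\cR e'][\cR e]\quad\text{and}\quad[He]=[\cR e]v_0.\]
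\item \textup{\cite{BK1,R2}} For $\KK=\FF_p$ or $k$, the non-zero algebras $H_\gamma(\KK)$ with $\gamma$ of height $r$ are the blocks of $\KK\fS_r$. The weight of $H_\gamma(\KK)$ is $(\Lambda_0,\gamma)-(\gamma,\gamma)/2$.
\end{enumerate}
\end{prop}

\section{Non-perverse Soergel bimodules}\label{section: Soergel}

\subsection{Our results}
This section is devoted to the following theorem.

\begin{thm}\label{doubling}
If $\pb_x\ne b_x$ for some $x\in\fS_n$, then $\fS_{2n}$ has a non-perverse element.
\end{thm}

The proof is given in Subsection \ref{proof of doubling}. We first record the consequence needed later.

\begin{cor}\label{small rank}
$\fS_n$ has a non-perverse element for each $n\ge n_p$.
\end{cor}

\begin{proof}
By Proposition \ref{short word}, $p$ is an entry of a product of $l\le3(1+\log p)^2$ matrices $U$ and $L$.
By Theorems \ref{Williamson} and \ref{doubling}, $\fS_{6l+10}$ has a non-perverse element. Since $6l+10\le n_p$, so does $\fS_n$.
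\end{proof}

\subsection{Degrees of local pairings}
For graded bimodules $N$ and $M$ over the same pair of rings, let $d(N,M)$ be the least degree of a non-zero composite of morphisms $N\to M\to N$. We put $d(N,M):=\infty$ if there is none.
This number does not change if $M$ is shifted.
For a Soergel bimodule $B$ and $u\in W$, let
\[d_u(B):=d(R_u,B)\in2\NN\cup\{\infty\}.\]
The next lemma is a form of the usual criterion for direct summands by local intersection forms (cf.\ \cite{JMW,EW}).

\begin{lem}\label{summand}
If a shift of $B_u$ is a direct summand of $B$, then $d_u(B)=2\ell(u)$. Otherwise $d_u(B)\ge2\ell(u)+2$.
\end{lem}

\begin{proof}
By Proposition \ref{Soergel}(4), each composite $R_u\to B\to R_u$ has the form $\pi\phi\iota$, where $\phi$ is an endomorphism of $B_u$ factoring through $B$.
Since $c_u(B_u)=1$, Proposition \ref{Soergel}(3) shows that each morphism $B_u\to R_u$ kills $\operatorname{Ker}\pi$.
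Hence $\pi\phi=r\pi$ for some homogeneous $r\in R$, and the composite is $r\pi\iota$, of degree $2\ell(u)+\deg r$.
If $r$ is a non-zero scalar, then $\phi$ has degree zero and is not nilpotent. It is then invertible, so a shift of $B_u$ is a direct summand of $B$.
Conversely, for such a summand we can take $\phi=1$.
\end{proof}

To estimate $d_u$ for tensor products, we need to know when linearity over $R^t$ implies linearity over $R$.

\begin{lem}\label{linear}
Let $C$ be a Soergel bimodule, $z\in W$ and $t$ a simple reflection.
\begin{enumerate}
\item If $tz\notin\supp C$, then all morphisms $R_z\to C$ and $C\to R_z$ of $(R^t,R)$-bimodules are morphisms of $(R,R)$-bimodules.
\item If $zt\notin\supp C$, then the same holds for morphisms of $(R,R^t)$-bimodules.
\end{enumerate}
\end{lem}

\begin{proof}
By symmetry it suffices to prove (1). We may extend scalars on the right to the fraction field $F$ of $R$.
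The ring $R$ acts from the left on the one-dimensional space $R_u\otimes_RF$ through $u^{-1}:R\to F$.
By Galois theory, $u^{-1}$ and $z^{-1}$ agree on $R^t$ only if $u\in\{z,tz\}$.
Thus our morphism involves only the summands $R_z\otimes_RF$ of $C\otimes_RF$.
Any $F$-linear map between such summands is also left $R$-linear.
\end{proof}

The second inequality below is the key to Theorem \ref{doubling}.

\begin{prop}\label{estimate}
Let $C$ be a Soergel bimodule, $z\in W$ and $t$ a simple reflection with $tz\notin\supp C$.
\begin{enumerate}
\item We have $d_{tz}(B_tC)\ge d_z(C)+2$.
\item If $s:=z^{-1}tz$ is a simple reflection, then $d_{tz}(B_tCB_s)\ge d_z(C)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\rho\in R$ be the root of $t$, and $\partial(r):=(r-t(r))/\rho$.
Then $R^t\subset R$ is a Frobenius extension with trace $\partial$.
The restrictions of $R_z$ and $R_{tz}$ to $(R^t,R)$-bimodules are isomorphic via $t$. We denote both by $X$. Consider the morphisms
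\[\eta:R_{tz}\to R\otimes_{R^t}X,\quad m\mapsto\rho\otimes m+1\otimes\rho m,\qquad\mu:R\otimes_{R^t}X\to R_{tz},\quad r\otimes m\mapsto rm\]
of degrees $2$ and $0$.
Let $M$ be a graded $(R^t,R)$-bimodule.
Since induction is adjoint to restriction on both sides, each morphism $R_{tz}\to R\otimes_{R^t}M$ is $(1\otimes f)\eta$ for some $f:X\to M$, and each morphism in the other direction is $\mu(1\otimes g)$ for some $g:M\to X$.
Their composite is $\mu(1\otimes gf)\eta$. Hence
\begin{equation}\label{induction}
d(R_{tz},R\otimes_{R^t}M)\ge d(X,M)+2.
\end{equation}

(1) We have $d(X,C)=d_z(C)$ by Lemma \ref{linear}(1). Apply \eqref{induction} to $M=C$.

(2) Since $z(R^s)=R^t$, the subset $N:=R^t$ of $R_z$ is an $(R^t,R^s)$-subbimodule, and $X\simeq N\otimes_{R^s}R$.
Put $M:=C\otimes_{R^s}R$.
As $R$ is free of finite rank over $R^s$, all morphisms between $X$ and $M$ are $R$-linear combinations of morphisms induced from $(R^t,R^s)$-bimodule morphisms between $N$ and $C$. Therefore
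\[d(X,M)\ge d(N,C).\]
A morphism $N\to C$ extends to a morphism $f:R_z\to C$ of $(R^t,R)$-bimodules.
A morphism $C\to N$ has the form $\partial g$ for a morphism $g:C\to R_z$ of $(R,R^s)$-bimodules.
Since $tz=zs\notin\supp C$, both $f$ and $g$ are morphisms of $(R,R)$-bimodules by Lemma \ref{linear}.
The composite $N\to C\to N$ is the restriction of $\partial gf$, and $\partial$ has degree $-2$. Thus $d(N,C)\ge d_z(C)-2$.
Together with \eqref{induction}, these inequalities give (2).
\end{proof}

Let $P$ be a standard parabolic subgroup of $W$.
We recall that the map sending $u$ to the minimal element of $uP$ preserves the Bruhat order.
If $\sigma$ is minimal in $\sigma P$, then $u\mapsto\sigma u$ is an isomorphism of posets $P\to\sigma P$.
Part (3) of the following lemma is known \cite{J}.

\begin{lem}\label{coset}
Let $\sigma$ be minimal in $\sigma P$, with a reduced expression $\sigma=t_1\cdots t_l$.
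Let $B$ be a Soergel bimodule with $\supp B\subset P$, and put $C:=B_{t_1}\cdots B_{t_l}B$.
\begin{enumerate}
\item We have $\supp C\subset\bigcup_{\sigma'\le\sigma}\sigma'P$, and $c_{\sigma u}(C)=c_u(B)$ for each $u\in P$.
\item We have $d_{\sigma u}(C)\ge d_u(B)+2\ell(\sigma)$ for each $u\in P$.
\item We have $\ph_{\sigma y,\sigma x}=\ph_{y,x}$ for all $x,y\in P$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The element $b_{t_1}\cdots b_{t_l}-h_\sigma$ is a linear combination of the $h_{\sigma'}$ with $\sigma'<\sigma$.
For $u\in P$, we have $h_\sigma h_u=h_{\sigma u}$, while $h_{\sigma'}h_u$ is supported on $\sigma'P\ne\sigma P$.

(2) We use induction on $l$, the case $l=0$ being trivial.
The element $t_2\cdots t_l$ is minimal in its coset, and $\sigma u\notin\supp(B_{t_2}\cdots B_{t_l}B)$ by (1). Hence Proposition \ref{estimate}(1) gives the induction step.

(3) Take $B=B_x$. For $y\in P\setminus\{x\}$, no shift of $B_{\sigma y}$ is a summand of $C$, by (2) and Lemma \ref{summand}.
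If $u\in\supp C\setminus\sigma P$, then no element of $\sigma P$ lies below $u$.
So the shifts of $B_{\sigma x}$ are the only indecomposable summands of $C$ whose support meets $\sigma P$.
Since $c_{\sigma x}(C)=1$, we obtain $\ph_{\sigma y,\sigma x}=c_{\sigma y}(C)=\ph_{y,x}$.
\end{proof}

\subsection{Proof of Theorem \ref{doubling}}\label{proof of doubling}
We may assume that $n$ is minimal such that $\pb_x\neq b_x$ for some $x\in\fS_n$. We fix such an $x$.
If $x$ is not perverse, there is nothing to prove. So assume that $x$ is perverse.

\medskip\noindent
(i) \emph{Choice of $y$.}
Since $\pb_x$ is bar-invariant and different from $b_x$, there is $y<x$ with $\ph_{y,x}(0)\ne0$.
If $y(n)=x(n)$, then $x$ and $y$ lie in the same coset of $\fS_{n-1}$, and Lemma \ref{coset}(3) contradicts the minimality of $n$.
Thus $j:=y(n)\ne x(n)$. We replace $y$ by a maximal element of the set
\begin{equation}\label{maximal}
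\{u\in\fS_n\mid u(n)=j,\ \ph_{u,x}(0)\ne0\}.
\end{equation}
We still have $y\neq x$, so Lemma \ref{summand} gives
\begin{equation}\label{one copy}
d_y(B_x)\ge2\ell(y)+2.
\end{equation}

\medskip\noindent
(ii) \emph{Construction of a bimodule $Z$ for $\fS_{2n}$.}
Let $P:=\fS_n\times\fS_n\subset\fS_{2n}$ and $s:=s_n$.
We denote by $(-)^*$ the reversal $i\mapsto2n+1-i$, applied to permutations by conjugation and to the indices of the variables.
Then $B:=B_x\otimes_kB_x^*$ is a Soergel bimodule for $\fS_{2n}$ with support in $P$, and
\begin{equation}\label{product}
c_{u_1u_2^*}(B)=\ph_{u_1,x}\cdot\ph_{u_2,x}\in\NN[v]\qquad(u_1,u_2\in\fS_n).
\end{equation}
Put $Y:=yy^*$. The spaces of morphisms between $R_Y$ and $B$ are the tensor products of the corresponding spaces for the two factors. Thus \eqref{one copy} implies $d_Y(B)\ge2\ell(Y)+4$.

We have $Y(n)\le n<Y(n+1)$. Choose $\sigma\in\fS_{2n}$ which is increasing on $\{1,\dots,n\}$ and on $\{n+1,\dots,2n\}$, and satisfies $\sigma(Y(n+1))=\sigma(Y(n))+1$.
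Then $\sigma$ is minimal in $\sigma P$. For $z:=\sigma Y$, the element $t:=zsz^{-1}$ is a simple reflection, and $tz=zs>z$.
Let $C$ be the bimodule attached to $\sigma$ and $B$ in Lemma \ref{coset}, and put
\[Z:=B_tCB_s.\]
By Lemma \ref{coset}(1) and the monotonicity of minimal coset representatives,
\begin{equation}\label{upper}
z\le u'\le u\ \text{ and }\ u\in\supp C\quad\Longrightarrow\quad u'\in\sigma P.
\end{equation}

\medskip\noindent
(iii) \emph{No shift of $B_{zs}$ is a direct summand of $Z$.}
Since $s\notin P$, we have $zs\notin\supp C$ by \eqref{upper}.
Proposition \ref{estimate}(2) and Lemma \ref{coset}(2) give
\[d_{zs}(Z)\ge d_z(C)\ge d_Y(B)+2\ell(\sigma)\ge2\ell(z)+4=2\ell(zs)+2.\]
The claim follows from Lemma \ref{summand}.

\medskip\noindent
(iv) \emph{We have $c_{zs}(Z)\notin\NN[v]$, and $c_u(Z)\in\NN[v]$ for each $u>zs$.}
We use the equality
\[\ch Z=\sum_{a\in\supp C}c_a(C)\,b_th_ab_s.\]
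Let $u\ge zs$, and assume that $h_u$ occurs in $b_th_ab_s$ for some $a\in\supp C$. Then $a\in\{u,tu,us,tus\}$.
Since $tz>z$ and $zs>z$, the set of elements $\ge z$ is stable under left multiplication by $t$ and right multiplication by $s$.
Hence $a\ge z$. By \eqref{upper}, we can write
\[a=\sigma u_1u_2^*\quad\text{with}\quad u_1,u_2\in\fS_n,\ u_1\ge y,\ u_2\ge y.\]
Neither $as$ nor $ta$ belongs to $\sigma P$, because $s\notin P$ and $\sigma^{-1}t\sigma=YsY^{-1}\notin P$.
Both of them are $\ge z$, so \eqref{upper} forces $as>a$ and $ta>a$. Therefore
\[b_th_ab_s=\begin{cases}
h_{tas}+vh_{ta}+vh_{as}+v^2h_a&\text{if }ta\ne as,\\
(v+v^{-1})h_{as}+(v^2+1)h_a&\text{if }ta=as.
\end{cases}\]
The condition $ta=as$ means that $u_1u_2^*$ and $Y$ conjugate $s$ to the same transposition, that is, $u_1(n)=u_2(n)=j$.
Moreover, $c_a(C)$ is the polynomial \eqref{product} by Lemma \ref{coset}(1).
Consequently, $a$ contributes a negative power of $v$ to $c_u(Z)$ if and only if $u=as$ and both $u_1$ and $u_2$ belong to the set \eqref{maximal}.
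By the maximality of $y$, this happens exactly for $a=z$ and $u=zs$. All contributions have non-negative coefficients, so the claim follows.

\medskip\noindent
(v) \emph{Conclusion.}
Write $\ch Z=\sum_um_u\,\pb_u$ with $m_u\in\NN[v^{\pm1}]$.
By (iii), we have $m_{zs}=0$.
For $u>zs$, we have $c_u(Z)-m_u\in\NN[v^{\pm1}]$, so $m_u\in\NN[v]$ by (iv).
On the other hand,
\[\sum_{u>zs}m_u\,\ph_{zs,u}=c_{zs}(Z)\notin\NN[v].\]
Thus $\ph_{zs,u}\notin\NN[v]$ for some $u\in\fS_{2n}$, and this $u$ is not perverse.\qed

\section{Negative degrees in blocks of symmetric groups}\label{section: blocks}

We now pass from flag varieties to symmetric groups. It is essential that the bound on the weight in the following theorem does not depend on $p$.

\begin{thm}\label{indefinite block}
Assume that $\fS_n$ has a non-perverse element and that $p\ge2n+1$.
Then for each $w\ge n^3$, some block $H_\gamma(k)$ of weight $w$ is indefinite.
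\end{thm}

We keep these assumptions until the end of the section. Let $J:=\{1,\dots,2n-1\}\subset I$ and
\[\beta:=\sum_{i\in J}\beta_i\alpha_i,\qquad(\beta_1,\dots,\beta_{2n-1}):=(1,2,\dots,n-1,n,n-1,\dots,2,1).\]

\subsection{From flag varieties to KLR algebras}
Following Williamson \cite{W1}, we view the flag variety inside a space of quiver representations.

\begin{prop}\label{idempotent}
There is an idempotent $e\in\cR_\beta(\ZZ_p)$ of degree zero with the following properties.
\begin{enumerate}
\item $(e\cR_\beta(\ZZ_p)e)_0$ is a local ring with residue field $\FF_p$.
\item There are homogeneous elements $\phi_+,\phi_-\in e\cR_\beta(\QQ_p)e$ with $\deg\phi_+=-\deg\phi_->0$ such that $\phi_+\phi_-$ is a non-zero idempotent.
\end{enumerate}
\end{prop}

\begin{proof}
Let $E_\beta$ be the space of complex representations of dimension vector $\beta$ of the quiver $1\to2\to\cdots\to2n-1$. The group $G:=\prod_i\GL_{\beta_i}$ acts on it with finitely many orbits.
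Let $\cL$ be the direct sum over $\bi\in I^\beta$ of Lusztig's complexes with coefficients in $\ZZ_p$. These are the shifted direct images of the constant sheaves on the varieties of representations with a composition series of type $\bi$.
By Maksimau \cite{Ma}, who extended \cite{VV} to integral coefficients, $\cL$ is a parity complex and
\[\cR_\beta(\ZZ_p)\simeq\Ext^\bullet_G(\cL,\cL)\]
as graded algebras. Sign conventions play no role here, since the quiver is a tree.

Let $E_\beta^\circ$ be the open subset where the first $n-1$ maps are injective and the last $n-1$ maps are surjective.
Images and kernels give two complete flags in the space at the vertex $n$.
This identifies the quotient stack $[E_\beta^\circ/G]$ with the stack of pairs of flags modulo $\GL_n$.
Let $\cO_x\subset E_\beta^\circ$ be the orbit corresponding to a non-perverse element $x\in\fS_n$.

The closure of $\cO_x$ is the support of one of Lusztig's complexes \cite{Re}.
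By the classification of indecomposable parity complexes \cite[Section 2]{JMW}, a shift of the parity sheaf $\cE$ of $\cO_x$ over $\ZZ_p$ is therefore a direct summand of $\cL$.
Let $e$ be the corresponding idempotent.
The ring $(e\cR_\beta(\ZZ_p)e)_0=\End(\cE)$ is local, and it surjects onto $\End(\cE|_{\cO_x})=\ZZ_p$. This proves (1).

Again by \cite[Section 2]{JMW}, $\cE$ is self-dual with free stalks, and $\FF_p\otimes^{\mathrm L}\cE$ restricts on $E_\beta^\circ$ to the sheaf corresponding to $\cE_x$.
The stalks of $\QQ_p\otimes\cE$ have the same graded dimensions as those of $\FF_p\otimes^{\mathrm L}\cE$. So $\QQ_p\otimes\cE$ is not perverse, by \eqref{stalk}.
By the decomposition theorem, it is a direct sum of shifts of intersection cohomology complexes of orbit closures.
Being self-dual, it has a direct summand $\mathcal S[m]\oplus\mathcal S[-m]$ with $\mathcal S$ simple perverse and $m>0$.
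The identity of $\mathcal S$ gives mutually inverse maps of degrees $\pm2m$ between these two summands. This proves (2).
\end{proof}

\subsection{From KLR algebras to blocks}
We realize a quotient of $\cR_\beta$ as an idempotent subalgebra of a block, by placing a suitable $p$-core in front of $\beta$.
A truncation of this kind was used by Evseev \cite{E2} for RoCK blocks.

\begin{lem}\label{core}
For each $w\ge n^3$, there is a non-zero $\alpha\in\sum_i\NN\alpha_i$ satisfying the following conditions.
\begin{enumerate}
\item $H_\alpha(\FF_p)$ is a matrix algebra over $\FF_p$.
\item If the last entry of $\bi\in I^\alpha$ belongs to $J$, then $e(\bi)=0$ in $H_\alpha(\ZZ_p)$.
\item If $0\ne v'\in V(\Lambda_0)$ has weight $\Lambda_0-\alpha$ and $0\neq X\in U_q^-$ has weight $-\beta$, then $Xv'\ne0$.
\item $H_{\alpha+\beta}(k)$ is a block of weight $w$.
\end{enumerate}
\end{lem}

\begin{proof}
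We have $(\beta,\beta)/2=n$ and $\sum_i\beta_i^2\le n\sum_i\beta_i=n^3$. Since $\beta_1=1$, we can choose integers $\lambda_i\ge\beta_i$ $(i\in J)$ such that
\[\sum_{i\in J}\lambda_i\beta_i-n=w.\]
The Weyl group orbit of $\Lambda_0$ consists of the weights $\Lambda_0+\theta-\frac12(\theta,\theta)\delta$, where $\delta$ is the null root and $\theta$ runs over the root lattice of $\mathfrak{sl}_p$ \cite[Section 12.6]{Kac}.
Write $\theta=(\theta_1,\dots,\theta_p)\in\ZZ^p$ with $\sum_i\theta_i=0$, so that $(\theta,\alpha_i)=\theta_i-\theta_{i+1}$ for $i\in J$.
Since $2n<p$, these differences can be prescribed arbitrarily.
Hence the orbit contains a weight $\nu=\Lambda_0-\alpha$ with $(\nu,\alpha_i)=\lambda_i$ for all $i\in J$. Clearly $\alpha\neq0$.

(1) Since $(\nu,\nu)=(\Lambda_0,\Lambda_0)$, the algebra $H_\alpha(\FF_p)$ is a block of weight zero by Proposition \ref{KLR}(3)(4).

(2) For $i\in J$, we have $(\nu+\alpha_i,\nu+\alpha_i)>(\Lambda_0,\Lambda_0)$, so $\nu+\alpha_i$ is not a weight of $V(\Lambda_0)$.
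Thus $e(\bi)=0$ in $H_\alpha(\QQ_p)$ by Proposition \ref{KLR}(3), and hence in $H_\alpha(\ZZ_p)$ by Proposition \ref{KLR}(2).

(3) By the proof of (2), $v'$ is a highest weight vector for the subalgebra $U_q(\mathfrak{sl}_{2n})$ attached to $J$. It generates the finite dimensional simple module of highest weight $(\lambda_i)_{i\in J}$.
Its annihilator in $U_q^-(\mathfrak{sl}_{2n})$ is the left ideal generated by the powers $F_i^{\lambda_i+1}$ of the Chevalley generators.
This ideal is zero in weight $-\beta$, since $\lambda_i\ge\beta_i$.

(4) By (3), $\nu-\beta$ is a weight of $V(\Lambda_0)$. So $H_{\alpha+\beta}(k)$ is a block, and its weight is $(\nu,\beta)-(\beta,\beta)/2=w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{indefinite block}]
Take $\alpha$ as in Lemma \ref{core}, let $a$ be its height, and put $H:=H_{\alpha+\beta}(\ZZ_p)$.
Concatenation induces a homomorphism of graded algebras
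\[\Theta:H_\alpha(\ZZ_p)\otimes\cR_\beta(\ZZ_p)\to1_{\alpha,\beta}H1_{\alpha,\beta}.\]
We claim that $\Theta$ is surjective.
Let $\psi_ue(\bi)$ be a generator from Proposition \ref{KLR}(1) with $u\ne1$.
Then $u$ is increasing on $\{1,\dots,a\}$ and does not preserve this set, so $u(a)>a$.
Since $u\bi\in I^\alpha\times I^\beta$, we get $i_a\in J$. Thus $e(\bi)=0$ in $H$ by Lemma \ref{core}(2), and the claim follows.

By Lemma \ref{core}(1) and Proposition \ref{KLR}(2), we can lift a primitive idempotent of $H_\alpha(\FF_p)_0$ to an idempotent $\varepsilon\in H_\alpha(\ZZ_p)_0$.
It satisfies $\varepsilon H_\alpha(\ZZ_p)\varepsilon=\ZZ_p\varepsilon$ and generates $H_\alpha(\ZZ_p)$ as a two-sided ideal, by Nakayama's lemma.
Take $e$ and $\phi_\pm$ as in Proposition \ref{idempotent}, and put $f:=\Theta(\varepsilon\otimes e)$. Then we have a surjection
\begin{equation}\label{corner}
\Theta(\varepsilon\otimes-):e\cR_\beta(\ZZ_p)e\to fHf.
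\end{equation}

Now we extend scalars to $\QQ_p$. Put $e':=\phi_+\phi_-$, and choose $\bi\in I^\alpha$ with $e(\bi)\ne0$ in $H_\alpha(\QQ_p)$.
By Proposition \ref{KLR}(3) and Lemma \ref{core}(3),
\[[H_{\alpha+\beta}(\QQ_p)\,\Theta(e(\bi)\otimes e')]=[\cR_\beta(\QQ_p)e']\,[H_\alpha(\QQ_p)e(\bi)]\ne0.\]
Since $\varepsilon$ generates the unit ideal, it follows that $\Theta(\varepsilon\otimes e')\ne0$.
Hence both elements $\Theta(\varepsilon\otimes\phi_\pm)$ are non-zero.
Therefore the free $\ZZ_p$-module $fHf$ is non-zero in a positive and in a negative degree, and so is $fH_{\alpha+\beta}(k)f=k\otimes fHf$.

Finally, by \eqref{corner}, the degree zero part of $fH_{\alpha+\beta}(k)f$ is a non-zero quotient of $k\otimes(e\cR_\beta(\ZZ_p)e)_0$.
The latter is local by Proposition \ref{idempotent}(1). Thus $f$ is primitive in $H_{\alpha+\beta}(k)$, and this block is indefinite.
\end{proof}

Let $d_{\lambda\mu}(q)$ be the graded multiplicity of the simple module $D^\mu$ in the Specht module $S^\lambda$ \cite{BK2}.

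\begin{cor}\label{decomposition}
For $n_p^3\le w<p$, there is a block of weight $w$ which is indefinite. In this block, $d_{\lambda\mu}(q)\notin\NN[q]$ for some $\lambda$ and $\mu$.
\end{cor}

\begin{proof}
Since $p>n_p^3\ge2n_p+1$, the first assertion follows from Corollary \ref{small rank} and Theorem \ref{indefinite block}.
By graded cellularity \cite{HM}, the endomorphism algebra of the projective cover of $D^\mu$ has graded dimension $\sum_\lambda d_{\lambda\mu}(q)^2$. This gives the second assertion.
\end{proof}

\section{Non-existence of positive gradings}\label{section: gradings}

\subsection{Our results}
So far we have only considered the KLR grading. In this section we treat all gradings at once.

\begin{thm}\label{main}
For $n_p^3\le w<p$, there is a block $A$ of weight $w$ of a symmetric group over $k$ such that every $\NN$-grading of an algebra Morita equivalent to $A$ is trivial.
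The other assertions of Theorem \ref{intro main} also hold.
\end{thm}

The proof rests on the following criterion and on a computation of $\rk A$.

\begin{prop}\label{criterion}
Let $A$ be a finite dimensional symmetric $k$-algebra with $\rk A\le1$, which is indefinite for some grading.
Then every $\NN$-grading of an algebra Morita equivalent to $A$ is trivial.
\end{prop}

\begin{proof}
Every finitely generated projective $A$-module is gradable. So an algebra Morita equivalent to $A$ is the endomorphism algebra of a graded progenerator, and it satisfies the same assumptions.
Thus it suffices to consider $A$ itself.

Let $\chi$ be the cocharacter of the indefinite grading, and $\chi'$ that of an $\NN$-grading.
After conjugating $\chi'$, we may assume that both take values in one maximal torus of $\Aut(A)$. Then they define a $\ZZ^2$-grading of $A$.
Take a complete set $e_1,\dots,e_m$ of primitive orthogonal idempotents of $A_{(0,0)}$.
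Applying \cite{GG} to each of the two gradings in turn, we see that the $e_i$ are primitive in $A$.
By the uniqueness of graded lifts, we may assume that $e_1Ae_1$ has both positive and negative $\chi$-degrees.

Since $\rk A\le1$, there is $(a,b)\in\ZZ^2\setminus\{0\}$ such that $\kappa:=a\chi+b\chi'$ takes values in the inner automorphisms.
For $\tau\in k^\times$, the automorphism $\kappa(\tau)$ fixes each $e_i$, so it is conjugation by a unit of $\prod_ie_iAe_i$.
Each $e_iAe_i$ is local, so the $i$-th component of this unit is the sum of a non-zero scalar $\lambda_i$ and a nilpotent element.
Hence $\lambda_i/\lambda_j$ is the only eigenvalue of $\kappa(\tau)$ on $e_iAe_j$.
Since $A$ is symmetric, $e_iAe_j\ne0$ implies $e_jAe_i\ne0$.
Letting $\tau$ vary, we conclude that each non-zero $e_iAe_j$ lies in a single $\kappa$-degree $n_{ij}$, and that
\[n_{ij}=-n_{ji}.\]

In particular, $a\chi=-b\chi'$ on $e_1Ae_1$.
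The $\chi$-degrees there have both signs and the $\chi'$-degrees do not, so $a=0$.
Thus each non-zero $e_iAe_j$ lies in the $\chi'$-degree $n_{ij}/b$.
Both $n_{ij}/b$ and $n_{ji}/b$ are non-negative, so they are zero. Hence $\chi'$ is trivial.
\end{proof}

\subsection{Outer automorphisms of the local block}
Let $1\le w<p$, $D:=C_p^w$ and $E:=C_{p-1}\wr\fS_w$, and put
\[\Gamma:=k[(C_p\rtimes C_{p-1})\wr\fS_w]=k[D\rtimes E].\]
The order of $E$ is prime to $p$. So we can choose an $E$-stable complement $V$ to $(\operatorname{rad}kD)^2$ in $\operatorname{rad}kD$, and then
\begin{equation}\label{local grading}
\Gamma\simeq\bigl(\Sym V/\langle v^p\mid v\in V\rangle\bigr)\rtimes E.
\end{equation}
We grade $\Gamma$ by $\deg V=1$ and $\deg E=0$. Then $\Gamma_0=kE$ is semisimple.
The $E$-module $V$ is simple, since it is the sum of $w$ distinct characters of $C_{p-1}^w$ which are permuted transitively by $\fS_w$.

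\begin{prop}\label{rank one}
We have $\rk\Gamma\le1$.
\end{prop}

\begin{proof}
(i) We show that each derivation $\partial$ of $\Gamma$ of degree zero is, modulo $\ad(\Gamma_0)$, a multiple of the Euler derivation.

Since $\Gamma_0$ is separable, we may assume that $\partial(\Gamma_0)=0$.
Write $\partial(v)=\sum_{g\in E}\partial_g(v)g$ for $v\in V$, where $\partial_g\in\End_k(V)$.
The relations $hvh^{-1}=h(v)$ and $uv=vu$ give
\begin{align}
&\partial_{hgh^{-1}}=h\,\partial_g\,h^{-1}&&(g,h\in E),\label{equivariance}\\
&\partial_g(u)\cdot(g-1)(v)=\partial_g(v)\cdot(g-1)(u)&&(g\in E,\ u,v\in V).\label{commutation}
\end{align}
Since $p>2$, the equality \eqref{commutation} holds in the polynomial ring $\Sym V$.
By \eqref{equivariance} and Schur's lemma, $\partial_1$ is a scalar.

Let $g\neq1$. We claim that $\partial_g=c_g(g-1)$ for some $c_g\in k$.
If $g-1$ has rank at least two, take $u,v$ such that $(g-1)(u)$ and $(g-1)(v)$ are linearly independent.
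Then \eqref{commutation} and unique factorization give $\partial_g(u)=c_g(g-1)(u)$ for some $c_g$. Applying \eqref{commutation} to this $u$ and an arbitrary $v$, we get the claim.
If $g-1$ has rank one, then \eqref{commutation} shows that $\partial_g$ kills $\operatorname{Ker}(g-1)$.
By \eqref{equivariance}, $\partial_g$ commutes with $g$, so it preserves the line $\operatorname{Im}(g-1)$.
These two subspaces are complementary since $g$ is semisimple, and the claim follows again.

By \eqref{equivariance}, the element $c:=\sum_{g\ne1}c_gg$ is central in $kE$. Moreover, $[c,v]=\sum_{g\ne1}\partial_g(v)g$ for $v\in V$.
Thus $\partial-\ad c$ is $\partial_1$ times the Euler derivation.

(ii) Let $G\subset\Aut(\Gamma)$ be the group of graded automorphisms.
Its Lie algebra embeds in the space of derivations of degree zero, so $\dim G\le\dim\ad(\Gamma_0)+1$ by (i).
The conjugations by units of $\Gamma_0$ form a subgroup of $G$ of dimension $\dim\Gamma_0-\dim(Z(\Gamma)\cap\Gamma_0)=\dim\ad(\Gamma_0)$.
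Hence the image of $G$ in $\Out(\Gamma)$ has dimension at most one.
A maximal torus of $\Aut(\Gamma)$ containing the image of the grading cocharacter lies in $G$, and it maps onto a maximal torus of $\Out^0(\Gamma)$. Therefore $\rk\Gamma\le1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Corollary \ref{decomposition}, there is a block $A$ of weight $w$ which is indefinite for the KLR grading.
Since $w<p$, its defect group is $C_p^w$, and $A$ is derived equivalent to the block $\Gamma$ by \cite{CK,CR}.
Propositions \ref{Out} and \ref{rank one} give $\rk A\le1$.
By Proposition \ref{criterion}, every $\NN$-grading of an algebra Morita equivalent to $A$ is trivial.

The grading of $\Gamma$ required in Theorem \ref{intro main}(3) is given by \eqref{local grading}.
Finally, the function $(18(1+\log\tau)^2+11)^3/\tau$ is decreasing for $\tau\ge10^{13}$, and its value at $10^{13}$ is less than $0.52$.
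Hence $n_p^3<p$ for each prime $p>10^{13}$.\qed

\appendix
\section{Continued fractions}\label{appendix}

We prove the estimate used in Corollary \ref{small rank}.
It is a crude form of a result of Yao-Knuth \cite{YK} on the average sum of partial quotients.

\begin{prop}\label{short word}
Each odd prime $p$ is an entry of a product of at most $3(1+\log p)^2$ matrices, each of which is $U$ or $L$.
\end{prop}

\begin{proof}
For $1\le a<p$, run the Euclidean algorithm
\[r_{-1}=p,\qquad r_0=a,\qquad r_{i-1}=c_{i+1}r_i+r_{i+1}\quad(0\le i<m),\]
which ends with $r_{m-1}=1$ and $r_m=0$.
Put $q_{-1}=0$, $q_0=1$ and $q_{i+1}=c_{i+1}q_i+q_{i-1}$. By induction on $i$, we have
\begin{equation}\label{Euclid}
p=q_ir_{i-1}+q_{i-1}r_i\quad\text{and}\quad q_ia\equiv(-1)^ir_i\pmod p.
\end{equation}
In particular, $p=q_m$ is the upper left entry of $\prod_{i=1}^m\left[\begin{smallmatrix}c_i&1\\1&0\end{smallmatrix}\right]$.
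Up to interchanging the columns, this matrix is $U^{c_1}L^{c_2}U^{c_3}\cdots$, a product of $S(a):=\sum_ic_i$ factors.

For $0\le i<m$, the first equality in \eqref{Euclid} gives $1\le q_i,r_i<p$ and
\[c_{i+1}\le\frac{r_{i-1}}{r_i}\le\frac p{q_ir_i}.\]
For fixed $a$, the pairs $(q_i,r_i)$ are distinct. By the congruence in \eqref{Euclid}, a given pair occurs for at most two values of $a$. Hence
\[\sum_{a=1}^{p-1}S(a)\le2p\sum_{q,r=1}^{p-1}\frac1{qr}\le2p(1+\log p)^2.\]
Since $2p/(p-1)\le3$, some $a$ satisfies $S(a)\le3(1+\log p)^2$.
\end{proof}

\end{document}
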